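\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HP}{\mathbb H^2}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathrm T}
\newcommand{\dl}{\mathrm dl}
\newcommand{\wt}{\widetilde}

\title{Convexity of strip maps of decorated hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Panda proved that strip deformations identify the interior of the arc complex of a decorated ideal polygon, possibly once-punctured, with the projectivised cone of lengthening deformations. We show that, for a suitable strip template, the strip map even embeds the whole arc complex as a convex polyhedral hypersurface. This is the analogue for these polygons of a conjecture of Danciger--Gu\'eritaud--Kassel. We then disprove the conjecture itself: it fails for every metric on every surface of Euler characteristic at most $-5$, with or without decorated spikes.

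\tableofcontents

\section{Introduction}

A hyperbolic surface of finite area with geodesic boundary may have \emph{spikes}, that is, ends bounded by two asymptotic edges. It is \emph{decorated} when a horoball is chosen at each spike. The first examples are the decorated ideal polygons and the decorated once-punctured ideal polygons. The \emph{arc complex} of such a surface has one simplex for each family of disjoint arcs. The families that cut the surface into small enough pieces form the \emph{pruned arc complex}.

The infinitesimal deformations that uniformly lengthen all closed geodesics and all distances between horoballs form the \emph{admissible cone} $\Lambda(m)$ of the metric $m$. For compact surfaces this cone governs Margulis spacetimes, by work of Goldman--Labourie--Margulis \cite{glm}. Following Thurston \cite{thurston}, one lengthens a surface by inserting a thin strip along an arc $\alpha$. Once a \emph{strip template} is fixed (a geodesic representative, a waist and a width for each arc), this gives a tangent vector $f(\alpha)$, and $f$ extends affinely to the arc complex. Danciger--Gu\'eritaud--Kassel \cite{dgk} proved for compact surfaces that the projectivisation of $f$ is a homeomorphism from the pruned arc complex onto $\mathbb P^+\Lambda(m)$. The main theorem of Panda \cite{pa1} is the same statement for decorated polygons and decorated once-punctured polygons. She later extended it to the closed cone and to partial decorations \cite{pa2}, and to larger decorated surfaces \cite{pa3}. Gu\'eritaud--Panda \cite{gp} described the faces of the cone when the arc complex is finite.

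All these results concern the rays spanned by the image of $f$. About the image itself, it is conjectured in \cite{dgk} that with unit widths and well chosen waists it is a \emph{convex hypersurface}, bulging towards the origin; see \cite[Conjecture 1.2]{gu} and Remark \ref{rem:conj} below. The arc complex would then lie in the boundary of the convex hull of a discrete set, as an infinite relative of the dual associahedron. Gu\'eritaud \cite{gu} proved the conjecture for the three-holed sphere and the one-holed torus. We know of no other case in the literature.

Our first result upgrades the parametrisation of \cite{pa1,pa2} to a convex embedding (Theorem \ref{thm:poly}).

\begin{thmA}
Let $\Pi$ be a decorated $n$-gon ($n\ge3$) or a decorated once-punctured $n$-gon ($n\ge 2$), with any metric $m$. There is a strip template for which $f$ maps the full arc complex isomorphically onto the complex of bounded faces of the convex polyhedron
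\[\operatorname{conv}\{f(\alpha)\}+\overline{\Lambda(m)},\]
and every ray of $\overline{\Lambda(m)}$ meets the image exactly once. If the waists may lie on the complete geodesics extending the arcs, then all hyperbolic strips can be given width $1$.
\end{thmA}

As in the conjecture, the choice of template is part of the statement. For undecorated polygons we deduce that the strip deformations span the normal fan of an associahedron or of a cyclohedron (Corollary \ref{cor:partial}).

Our second result says that convexity does not survive on larger surfaces (Theorem \ref{thm:no}).

\begin{thmB}
Let $S$ be a hyperbolic surface with non-empty geodesic boundary, compact or with decorated spikes, orientable or not, with $\chi(S)\le-5$. For every metric and every strip template whose widths are bounded below, the strip map is not convex. The same holds for every template such that the $f(\alpha)$ form a closed discrete set. In particular, the conjecture of Danciger--Gu\'eritaud--Kassel is false.
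\end{thmB}

Among compact surfaces this leaves finitely many topological types undecided. We also do not decide whether convexity can be recovered with widths that decay so fast that the $f(\alpha)$ accumulate.

For Theorem A we shift the inequalities defining the dual of the admissible cone, so that two crossing arcs never give equalities at the same point. This strategy is borrowed from Rote--Santos--Streinu \cite{rss}, who applied it to the cone of expansive motions of a planar point set. The linear relation that we use resembles the flip relations of \cite{dgk,pa1}. There the template is adapted to each flip, whereas here a single template must serve for all of them. Theorem B starts from a remark of \cite{gu}, used there to rule out midpoints as waists: a strip along a long arc is very wide at one end at least.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:arcs} recalls the arc complexes. Section \ref{sec:strips} defines convexity of the strip map and gives two estimates. Sections \ref{sec:poly} and \ref{sec:no} prove Theorems A and B, and are independent of each other.

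\section{Preliminaries}\label{sec:prelim}

\subsection{The hyperbolic plane and its Killing fields}

We view $\HP$ as the hyperboloid in $\R^{2,1}$ through $o=(0,0,1)$. An ideal point is a point $\zeta$ of the unit circle, and $\hat\zeta:=(\zeta,1)$. Then $\langle\hat\zeta,\hat x\rangle=-|\zeta-x|^2/2$, and $|\langle\hat\zeta,p\rangle|\le \exp d(o,p)$ for $p\in\HP$. Let $\mathbf n$ be a unit normal to the geodesic with ideal endpoints $x,y$. Expanding the light-like vector $\hat\zeta$ in the basis $\hat x,\hat y,\mathbf n$ gives
\begin{equation}\label{eq:normal}
|\langle\hat\zeta,\mathbf n\rangle|=\frac{|\zeta-x|\,|\zeta-y|}{|x-y|}.
\end{equation}

In the upper half-plane, Killing fields are the fields $Q(z)\partial_z$ with $Q$ in the space $\R_2[z]$ of polynomials of degree at most $2$. Such a field moves the horoball based at $x\in\R$ with Euclidean diameter $d$ according to $\dot x=Q(x)$, $\dot d=Q'(x)d$. In particular $(z-x)^2$ fixes this horoball.

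\subsection{Surfaces and admissible cones}

A \emph{surface} $S$ is a connected complete hyperbolic surface of finite area with non-empty geodesic boundary. Its spikes, if any, are decorated with disjoint horoballs. By \emph{polygon} we mean a decorated ideal $n$-gon ($n\ge3$) or a decorated once-punctured ideal $n$-gon ($n\geq2$). No other surface in this paper has punctures.

We fix the decorated metric $m$, write $\T$ for the tangent space at $m$ to the deformation space, and put $N=\dim\T$. For the two kinds of polygons, $N=2n-3$ and $N=2n-1$.

A \emph{horoball connection} is a geodesic joining two spikes; its length is measured between the horoballs. Let $\mathcal H$ be the set of horoball connections and primitive closed geodesics. For a polygon, $\Lambda(m)$ is the set of $u\in\T$ with $\dl_\gamma(u)>0$ for all edges and diagonals $\gamma$. For the other surfaces it is the set of $u$ with $\inf_{\gamma\in\mathcal H}\dl_\gamma(u)/l_\gamma>0$.

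\section{Arcs and arc complexes}\label{sec:arcs}

A \emph{finite arc} is an embedded segment with both ends on $\partial S$ that cannot be isotoped into $\partial S$. This includes the \emph{spike arcs}, which cut off a single spike. An \emph{infinite arc} is an embedded ray from $\partial S$ to a spike that cannot be isotoped into $\partial S$. Arcs are taken up to isotopy, with ends free to slide along $\partial S$.

The simplices of the arc complex $\A(S)$ are the families of pairwise disjoint arcs. Maximal simplices have $N$ arcs and are called \emph{triangulations}. A simplex is \emph{filling} if each complementary region is a disk with at most one spike or a punctured disk with no spike. In a polygon this means that its arcs cross every edge and diagonal. The pruned arc complex is the union of the interiors of the filling simplices.

We need one combinatorial result.

\begin{thm}[{\cite[Theorems 1 and 2]{pa2}, \cite[\S3.3]{pa1}}]\label{thm:ball}
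The arc complex of a polygon is a closed PL ball of dimension $N-1$. Its boundary is the union of the non-filling simplices.
\end{thm}

So a filling simplex with $N-1$ arcs lies in exactly two triangulations, and any two triangulations are connected by a chain of such \emph{flips}.

\section{Strip deformations}\label{sec:strips}

\subsection{Strip templates and convexity}

A \emph{strip template} consists of the following data.
\begin{itemize}
\item A geodesic representative of each arc, such that the complete geodesics extending them intersect minimally. In particular, disjoint arcs have disjoint representatives.
\item A point on each finite arc, its \emph{waist}.
\item A \emph{width} $w_\alpha>0$ for each arc, measured along the horocycle if $\alpha$ is infinite.
\end{itemize}
In an \emph{extended} template, the waist may be anywhere on the complete geodesic, as in \cite{dgk}.

The vector $f(\alpha)\in\T$ is obtained by cutting along $\alpha$ and moving the two sides apart by a Killing field. For a finite arc, the field is the translation of speed $w_\alpha$ whose axis is perpendicular to $\alpha$ at the waist. For an infinite arc, it is the parabolic field of speed $w_\alpha$ fixing the spike. The \emph{strip map} $f:\A(S)\to\T$ is affine on each simplex.

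\begin{thm}[{\cite[Theorem 1.5]{dgk}, \cite[Theorem 1]{pa3}}]\label{thm:param}
Let $S$ be a surface without punctures, with a strip template, which may be extended if $S$ is compact. Then $f$ induces a homeomorphism from the pruned arc complex onto $\mathbb P^+\Lambda(m)$.
\end{thm}

\begin{defi}\label{def:convex}
The strip map is \emph{convex} if for every triangulation $\sigma$ there is $\xi_\sigma\in\T^*$ such that
\[\xi_\sigma(f(\alpha))=1\ \text{ for }\alpha\in\sigma,\qquad \xi_\sigma(f(\alpha))\ge1\ \text{ for }\alpha\notin\sigma .\]
It is \emph{strictly convex} if the inequalities are strict.
\end{defi}

\begin{rem}\label{rem:conj}
For $S$ compact, a flip $\alpha\leftrightarrow\alpha'$ gives a relation $Af(\alpha)+A'f(\alpha')=\sum B_if(\beta_i)$ with $A,A'>0$, where the $\beta_i$ are the unchanged arcs. Conjecture 1.2 of \cite{gu} asks for a template with unit widths such that $A+A'<\sum B_i$ at every flip. Such a template is convex in our sense. Indeed, consider the function on $\Lambda(m)$ equal to $\xi_\sigma$ on the cone over each $f(\sigma)$. These cones are locally finite in the convex set $\Lambda(m)$, and the function is concave across each wall. It is therefore concave, and hence at most $\xi_\sigma$ everywhere.
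\end{rem}

\subsection{Length estimates}

At distance $s$ from its waist, a hyperbolic strip has width $w_\alpha\cosh s$. The width of a parabolic strip decays exponentially towards its ideal point. If $w_\alpha(p)$ denotes the width at $p$, then for $\gamma\in\mathcal H$
\begin{equation}\label{eq:sine}
\dl_\gamma(f(\alpha))=\sum_{p\in\gamma\cap\alpha}w_\alpha(p)\sin\angle_p(\gamma,\alpha);
\end{equation}
see \cite[\S2.1]{dgk}, \cite[\S4.3]{pa1} and \cite{pa3}. Fixing one lift $\wt\alpha$, we rewrite this as
\begin{equation}\label{eq:lifts}
\dl_\gamma(f(\alpha))=\sum_{\wt\gamma}E(\wt\alpha,\wt\gamma).
\end{equation}
The sum is over all lifts of $\gamma$. The term $E(\wt\alpha,\wt\gamma)$ is the width times the sine at the crossing point, or $0$ if there is no crossing.

Let $\alpha$ be a finite arc whose representative has length $l$ and ends $e,e'$. At distance $s$ from $e$, the width of its strip is
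\begin{equation}\label{eq:weights}
\omega\exp(-s)+\omega'\exp(s-l),\qquad\text{where }\ \omega,\omega'>0,\quad \omega\omega'=\tfrac14w_\alpha^2\exp l.
\end{equation}
We call $\omega,\omega'$ the \emph{weights} of the ends $e,e'$. Orient a lift $\wt\alpha$ from $e$ to $e'$, and let $\zeta$ be the forward ideal endpoint of its complete geodesic. The \emph{amplitude} of the oriented lift is
\begin{equation}\label{eq:amp}
a:=\frac{\omega}{|\langle\hat\zeta,e\rangle|}\ \ge\ \omega\exp(-d(o,e)).
\end{equation}
Let $\zeta'$ and $a'$ be the same objects for the opposite orientation.

\begin{lem}\label{lem:E}
If the geodesic $\wt\gamma$ with ideal endpoints $x,y$ crosses $\wt\alpha$, then
\[E(\wt\alpha,\wt\gamma)=a\,\frac{|\zeta-x|\,|\zeta-y|}{|x-y|}+a'\,\frac{|\zeta'-x|\,|\zeta'-y|}{|x-y|}.\]
\end{lem}

\begin{proof}
By \eqref{eq:weights}, the width at the crossing point $p$ is $a|\langle\hat\zeta,p\rangle|+a'|\langle\hat\zeta',p\rangle|$. We have $\hat\zeta=|\langle\hat\zeta,p\rangle|(p+\mathbf t)$, where $\mathbf t$ is the unit vector at $p$ pointing to $\zeta$. So a unit normal $\mathbf n$ to $\wt\gamma$ satisfies $|\langle\hat\zeta,\mathbf n\rangle|=|\langle\hat\zeta,p\rangle|\sin\angle_p$. The same holds for $\zeta'$. Now use \eqref{eq:normal}.
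\end{proof}

\begin{lem}\label{lem:heavy}
Let $S$ have no punctures. Assume that
\begin{itemize}
\item[(a)] the widths of the finite arcs have a positive lower bound, or
\item[(b)] each bounded subset of $\T$ contains $f(\alpha)$ for only finitely many $\alpha$.
\end{itemize}
Then for each constant $C$, only finitely many finite arcs have both weights at most $C$.
\end{lem}

\begin{proof}
In case (a) these arcs have bounded length by \eqref{eq:weights}, so there are finitely many. In case (b), fix $\gamma\in\mathcal H$. A geodesic segment of length $1$ crosses $\gamma$ a bounded number of times. So \eqref{eq:sine} and \eqref{eq:weights} give $0\le\dl_\gamma(f(\alpha))\le C_\gamma(\omega+\omega')$. Finitely many of the forms $\dl_\gamma$ span $\T^*$, hence these $f(\alpha)$ lie in a bounded set.
\end{proof}

\section{Convexity of the strip map of polygons}\label{sec:poly}

\begin{thm}\label{thm:poly}
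Let $\Pi$ be a polygon with any metric $m$.
\begin{enumerate}
\item There is a strip template for which $f$ is strictly convex, and for which the cones over the images of the simplices of $\A(\Pi)$ form a simplicial fan with support $\overline{\Lambda(m)}$.
\item There is an extended template with the same properties in which every finite arc has width $1$.
\end{enumerate}
\end{thm}

Theorem A follows. Indeed, the polyhedron in that statement is then the set of $u\in\overline{\Lambda(m)}$ with $\min_\sigma\xi_\sigma(u)\ge1$, and its bounded faces are the images of the simplices.

\paragraph{Idea of the proof.}
We first give each finite arc two strips, one with its waist at each end. For this doubled family there is an exact linear relation at every crossing. It yields a polyhedron in $\T^*$ on which crossing arcs never give simultaneous equalities. We then tune the constants so that one of the two inequalities attached to each finite arc becomes redundant. The remaining strips form the template. No earlier parametrisation theorem is used.

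\subsection{Linear relations between strips}

Place the universal cover of $\Pi$ in the upper half-plane. Its edges and spikes will be called \emph{sites}. We number them consecutively, edges by even numbers and spikes by odd numbers, and write $z_v\in\R$ for the position of the spike $v$. Without a puncture, the sites form $\Z/2n$ and $z_1<z_3<\dots<z_{2n-1}$. With a puncture, they form $\Z$, the $z_v$ increase, and $z_{v+2n}=z_v+1$.

Fix $\theta\in\{0,1\}$. The value $1$ will give part 1 of the theorem and the value $0$ part 2. For an edge $i$, let $\zeta_i=(z_{i-1}+z_{i+1})/2$ and $a_i=|z_{i+1}-z_{i-1}|/2$. To each site we attach a Killing field:
\[p_v=(z-z_v)^2\ \text{ for a spike }v,\qquad p_i=(z-\zeta_i)^2-\theta a_i^2\ \text{ for an edge }i.\]
The one exception is the outer edge $0$ of an unpunctured polygon, for which $p_0=a_0^2-\theta(z-\zeta_0)^2$. For $\theta=1$, the field $p_i$ is a translation along the edge $i$. For $\theta=0$, it is parabolic and fixes an ideal point behind that edge.

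Projectively, the points $[p_q]$ lie in their cyclic order on the boundary of a convex domain. For $\theta=0$, they lie on the conic of perfect squares. For $\theta=1$, the domain is the circumscribed polygon $\{Q: Q(z_v)\ge0\text{ for all }v\}$. Its vertices are the $[p_i]$ with $i$ even, and $[p_v]$ is interior to the side from $[p_{v-1}]$ to $[p_{v+1}]$.

For edges $i<j$ and $Q\in\R_2[z]$, let $D_{ij}(Q)\in\T$ be the deformation that moves the decorated spikes between $i$ and $j$ by $Q$ and fixes the others. Without a puncture we use the labels $0,\dots,2n-2$ here. With a puncture we add up all the integer translates of this motion. Set $D_{ji}=-D_{ij}$ and $D_{ii}=0$. Then
\[D_{ij}+D_{jk}=D_{ik},\qquad D_{v-1,v+1}(p_v)=0.\]
For an edge $i$ and a site $q$ we may therefore define
\[f_{iq}:=D_{ij}(p_q),\qquad\text{where $j$ is any edge in }\{q-1,q,q+1\}.\]
We have $f_{ii}=f_{i,i\pm1}=0$, and for all edges $i,j$ and all sites $q$
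\begin{equation}\label{eq:cocycle}
f_{iq}-f_{jq}=D_{ij}(p_q).
\end{equation}

A \emph{chord} is an ordered pair $(i,q)$ with $i$ an edge and $q\notin\{i-1,i,i+1\}$. The vector $f_{iq}$ opens a strip along a geodesic from $i$ to $q$, and along its translates. If $q$ is an edge and $\theta=1$, the strip is hyperbolic, the geodesic is perpendicular to $q$, and the waist is on $q$. Otherwise the strip is parabolic. By \eqref{eq:sine}, $f_{iq}$ shortens no horoball connection and lengthens the edge $i$. If $q$ is an edge, it also lengthens $q$, at a rate bounded below independently of the chord.

Two chords \emph{cross} if their four sites are distinct and interlaced. An infinite arc lifts to one chord, and a finite arc to two opposite chords, up to translation. Two arcs are disjoint exactly when none of their lifts cross. A chord that is not a lift of an arc occurs only in the punctured case. It has $|i-q|>2n$, so it crosses its own translate.

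\begin{lem}\label{lem:rel}
\begin{enumerate}
\item If $(i,q)$ and $(j,r)$ cross, there are $\mu_i,\mu_j,\mu_q,\mu_r\ge0$ with $\mu_i+\mu_j>0$ such that
\begin{align}
\mu_ip_i+\mu_qp_q&=\mu_jp_j+\mu_rp_r,\label{eq:p1}\\
\mu_qf_{iq}+\mu_rf_{jr}&=\mu_jf_{ij}+\mu_rf_{ir}+\mu_if_{ji}+\mu_qf_{jq}.\label{eq:f1}
\end{align}
\item If $i\ne j$ are edges, there are $\lambda>0$ and $\nu_\pm\ge0$ such that
\begin{align}
p_i+\lambda p_j&=\nu_-p_{i-1}+\nu_+p_{i+1},\label{eq:p2}\\
f_{ji}&=\lambda f_{ij}+\nu_-f_{j,i-1}+\nu_+f_{j,i+1}.\label{eq:f2}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Two interlaced segments of a convex domain meet. This gives \eqref{eq:p1} with both sides non-zero. As $p_q$ and $p_r$ are not proportional, $\mu_i+\mu_j>0$.

The segments $[p_i][p_j]$ and $[p_{i-1}][p_{i+1}]$ also meet. They do not meet at $[p_i]$ or $[p_j]$, which are extreme points. This gives \eqref{eq:p2}.

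To get \eqref{eq:f1} and \eqref{eq:f2}, apply $D_{ij}$ and use \eqref{eq:cocycle}.
\end{proof}

\subsection{A polyhedron without crossings}

To each edge $i$ we attach constants $c_i,k_i>0$, depending only on $i$ modulo $2n$, to be chosen in Lemma \ref{lem:choice}. For spikes we set $c_v=0$.

Without a puncture, put $G_i=0$. With a puncture, let $g_i^\pm$ be the linear form on $\R_2[z]$ that vanishes on $p_i$ and $p_{i\pm1}$ and equals $1$ on $p_{i+2n}$. Put
\[G_i=k_i\min(g_i^+,g_i^-).\]
In both cases $G_i$ is positively homogeneous, superadditive, and invariant under adding multiples of $p_i$. By convex position, $G_i(p_q)\ge0$ for all $q$, and $G_i(p_{i\pm1})=0$.

For an edge $i$ and a site $q\neq i$, define an affine function on $\T^*$ by
\[s_{iq}(\xi)=\xi(f_{iq})+G_i(p_q)-c_q.\]
It is unchanged when the pair is translated, and $s_{i,i\pm1}=0$. Let
\[\PP=\{\xi\in\T^*: s_{iq}(\xi)\ge0\text{ for all chords }(i,q)\}.\]
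A chord is \emph{tight} at $\xi$ if $s_{iq}(\xi)=0$. Let $\xi_0$ be a large multiple of the differential of the perimeter of $\Pi$. By the lengthening properties of $f_{iq}$ noted above,
\begin{equation}\label{eq:xi0}
\xi_0(f_{iq})>0\quad\text{and}\quad s_{iq}(\xi_0)>0\qquad\text{for all chords.}
\end{equation}

\begin{lem}\label{lem:nocross}
Two crossing chords are never tight at the same point of $\PP$.
\end{lem}

\begin{proof}
By \eqref{eq:p1} and the properties of $G_i$ and $G_j$,
\[\mu_qG_i(p_q)\ge\mu_jG_i(p_j)+\mu_rG_i(p_r),\qquad \mu_rG_j(p_r)\ge\mu_iG_j(p_i)+\mu_qG_j(p_q).\]
Together with \eqref{eq:f1}, this gives
\[\mu_qs_{iq}+\mu_rs_{jr}\ \ge\ \mu_js_{ij}+\mu_rs_{ir}+\mu_is_{ji}+\mu_qs_{jq}+\mu_ic_i+\mu_jc_j.\]
The right-hand side is positive on $\PP$.
\end{proof}

\begin{lem}\label{lem:finite}
Every point of $\PP$ has a neighbourhood in $\T^*$ on which all but finitely many of the functions $s_{iq}$ are positive.
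\end{lem}

\begin{proof}
Only the punctured case needs a proof. Fix an edge $i$ and a site $q$, and let $D=D_{i-2n,i}$. The map $D$ kills constants, since translating all the spikes is trivial. By \eqref{eq:cocycle},
\[f_{i,q+2n}=f_{i-2n,q}=f_{iq}+D(p_q).\]
Also $p_{q+2nh}=p_q-2hz$ up to a constant. By induction, for all $h\in\Z$,
\begin{equation}\label{eq:quad}
f_{i,q+2nh}=f_{iq}+hD(p_q)-h(h-1)D(z).
\end{equation}
As $h\to\pm\infty$, the polynomial $p_{q+2nh}/h^2$ tends to the constant $1$. So $s_{i,q+2nh}/h^2$ tends locally uniformly to
\[s_{i\infty}(\xi):=G_i(1)-\xi(D(z)).\]
It remains to see that $s_{i\infty}>0$ on $\PP$. We have $p_{i+2n}+p_{i-2n}=2p_i+2$, and $f_{i,i+2n}+f_{i,i-2n}=-2D(z)$ by \eqref{eq:quad}. Hence on $\PP$
\[0\le s_{i,i+2n}+s_{i,i-2n}\le 2s_{i\infty}-2c_i.\qedhere\]
\end{proof}

\subsection{Choice of the waists}

The \emph{rank} of an edge is its residue in $\{0,2,\dots,2n-2\}$. We direct a finite arc towards its edge of higher rank. An arc with both ends on one edge lifts to $\{j,j+2n\}$, and we direct it towards $j$. Infinite arcs are directed towards their spike. The lifts of these directed arcs are the \emph{selected} chords. If $\alpha$ lifts to the selected chord $(i,q)$, we write $f_\alpha=f_{iq}$ and $s_\alpha=s_{iq}$.

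\begin{lem}\label{lem:choice}
The constants can be chosen so that $s_{ji}>0$ on $\PP$ whenever $(i,j)$ is a selected chord joining two edges.
\end{lem}

\begin{proof}
By \eqref{eq:f2}, we have $s_{ji}=\lambda s_{ij}+\nu_-s_{j,i-1}+\nu_+s_{j,i+1}+\varepsilon_{ij}$, where
\begin{align*}
\varepsilon_{ij}&=\Delta+\lambda\bigl(c_j-G_i(p_j)\bigr)-c_i,\\
\Delta&=G_j(p_i)-\nu_-G_j(p_{i-1})-\nu_+G_j(p_{i+1}).
\end{align*}
By \eqref{eq:p2}, $\Delta\ge0$. It suffices to make every $\varepsilon_{ij}$ positive. We treat the edges $j$ by increasing rank, choosing first $c_j$ and then $k_j$.

Up to translation there are finitely many selected chords $(i,j)$ with $i$ of lower rank. For these, $c_i$ and $G_i$ are already fixed. So $\varepsilon_{ij}>0$ once $c_j$ is large, whatever $k_j$ is.

In the punctured case there remains $i=j+2n$. Translate so that $\zeta_j=0$, and put $a=a_j<\frac12$ and $t=(1+\theta)a<1$. Then
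\[p_j=z^2-\theta a^2,\qquad p_i=(z-1)^2-\theta a^2,\qquad p_{i\pm1}=(z-1\mp a)^2.\]
Comparing coefficients gives
\[\lambda=\frac{at}{1-at},\qquad \nu_\pm=\frac{1\mp t}{2(1-at)},\qquad g_j^\pm(Az^2+Bz+C)=\frac{A\theta a^2\pm Bt/2+C}{1\mp t}.\]
Thus $G_j(p_i)=k_j$, $g_j^+(p_{i-1})=1-2a$ and $g_j^-(p_{i+1})=1+2a$. It follows that
\[\Delta\ge k_j\bigl(1-\nu_-(1-2a)-\nu_+(1+2a)\bigr)=k_j\lambda .\]
Moreover $G_i(p_j)=G_j(p_{j-2n})=k_j\frac{1-t}{1+t}$ and $c_i=c_j$. Therefore
\[\varepsilon_{ij}\ge k_j\lambda\,\frac{2t}{1+t}-c_j,\]
which is positive once $k_j$ is large.
\end{proof}

We fix such constants from now on.

\begin{lem}\label{lem:P}
We have $\PP=\{\xi: s_\alpha(\xi)\ge0\text{ for all arcs }\alpha\}$. The arcs that are tight at a point of $\PP$ are pairwise disjoint.
\end{lem}

\begin{proof}
A chord that is not selected either crosses its own translate or is opposite to a selected chord. By Lemmas \ref{lem:nocross} and \ref{lem:choice}, it is never tight on $\PP$.

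Suppose that $\xi\notin\PP$ satisfies $s_\alpha(\xi)\ge0$ for all $\alpha$. Let $\xi_1\neq\xi$ be the last point of the segment $[\xi_0,\xi]$ that lies in the closed convex set $\PP$. By \eqref{eq:xi0}, no selected chord is tight at $\xi_1$, so no chord is. By Lemma \ref{lem:finite}, $\xi_1$ is interior to $\PP$, a contradiction. The second statement is Lemma \ref{lem:nocross}.
\end{proof}

\subsection{The normal fan}

\begin{lem}\label{lem:bounded}
Let $\eta\in\T^*$ be non-negative on all the $f_{iq}$. If $\eta(f_\alpha)=0$ for all arcs $\alpha$ of a filling simplex $\tau$, then $\eta=0$.
\end{lem}

\begin{proof}
Let $(i,j)$ be a selected lift of a finite arc of $\tau$, and let $\phi=\eta\circ D_{ij}$. We first show that $\phi=0$. By \eqref{eq:f2} with $i$ and $j$ exchanged, $\eta(f_{ij})=0$ forces $\eta(f_{ji})=0$. So $\phi$ vanishes on the plane spanned by $p_i$ and $p_j$.

One side of the chord contains at least two spikes. On that side, let $v$ be the spike next to $i$ and $v'$ the spike next to $j$. Then $p_v$ and $p_{v'}$ lie strictly on the same side of the plane. By \eqref{eq:cocycle},
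\[\phi(p_v)=-\eta(f_{jv})\le0\le\eta(f_{iv'})=\phi(p_{v'}).\]
Hence $\phi=0$.

Now let $v$ be any spike. The infinite arcs of $\tau$ ending at $v$ divide it into sectors. The complementary region containing a sector is a disk with no other spike. Its boundary therefore consists of the two sides of the sector, together with finite arcs of $\tau$ and segments of edges. Going through the sectors in order, we connect the edges $v-1$ and $v+1$ by a chain of lifts of finite arcs of $\tau$. Thus $\eta\circ D_{v-1,v+1}=0$. The images of the maps $D_{v-1,v+1}$ span $\T$, so $\eta=0$.
\end{proof}

\begin{lem}\label{lem:fan}
The polyhedron $\PP$ is simple, and its vertices correspond bijectively to the triangulations. Its normal fan consists of the cones spanned by $\{f_\alpha\}_{\alpha\in\tau}$, for $\tau$ a simplex of $\A(\Pi)$. The support of this fan is $\overline{\Lambda(m)}$.
\end{lem}

\begin{proof}
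The direction $\eta$ of a ray contained in $\PP$ is non-negative on all the $f_{iq}$. The direction of a line in $\PP$ would vanish on all of them, which Lemma \ref{lem:bounded} excludes. So $\PP$ has a vertex.

At any vertex, the vectors $f_\alpha$ of the tight arcs span $\T$, and these arcs are disjoint by Lemma \ref{lem:P}. So they form a triangulation $\sigma$, and their vectors form a basis. In particular $\PP$ is simple.

Let $\sigma'$ be obtained from $\sigma$ by a flip. The simplex $\sigma\cap\sigma'$ is filling, so the edge of $\PP$ on which it is tight is bounded, by Lemma \ref{lem:bounded}. The other end of this edge must correspond to $\sigma'$. By Theorem \ref{thm:ball}, all triangulations occur. This identifies the normal fan.

Let $\mathcal C$ be its support. By \eqref{eq:sine}, $\mathcal C\subset\overline{\Lambda(m)}$, and the cones of non-filling simplices avoid $\Lambda(m)$. By Theorem \ref{thm:ball} and invariance of domain, these cones contain $\partial\mathcal C$. So $\mathcal C\cap\Lambda(m)$ is non-empty, open and closed in the convex set $\Lambda(m)$. Hence $\mathcal C=\overline{\Lambda(m)}$.
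\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By \eqref{eq:xi0}, translating $\PP$ by a large multiple of $\xi_0$ puts it in the form
\[\{\xi:\xi(\rho_\alpha f_\alpha)\ge1\text{ for all }\alpha\},\qquad\rho_\alpha>0.\]
By Lemma \ref{lem:fan}, the vectors $\rho_\alpha f_\alpha$ have the following property.
\begin{itemize}
\item[$(*)$] Those of any triangulation form a basis, and the linear form equal to $1$ on this basis is greater than $1$ on all the others.
\end{itemize}

\emph{Part 1.} Take $\theta=1$. Represent each arc other than a spike arc by the geodesic perpendicular to the boundary. Represent a spike arc by a geodesic deep in the spike and perpendicular to the edge towards which it is directed. Put the waist of each finite arc at its terminal point. For suitable widths we then have $f(\alpha)=\rho_\alpha f_\alpha$, which proves part 1.

\emph{Part 2.} Take $\theta=0$. For a finite arc $\alpha$ with selected lift $(i,j)$, choose a complete geodesic whose ideal endpoints are close to the fixed points of $p_i$ and $p_j$. Do the same for the finite end of each infinite arc. Near each fixed point, order the endpoints so that the intersections are minimal.

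Let $p_i',p_j'$ be parabolic fields, close to $p_i,p_j$, that fix the endpoints chosen for $\alpha$. For $\epsilon_\alpha>0$, the field $\rho_\alpha(p_j'-\epsilon_\alpha p_i')$ is a translation perpendicular to this geodesic, with speed proportional to $\sqrt{\epsilon_\alpha}$. Its image under $D_{ij}$ is a hyperbolic strip deformation along $\alpha$. Choose the $\epsilon_\alpha$ so that all these speeds equal one small number $\epsilon$. For infinite arcs keep the vectors $\rho_\alpha f_\alpha$.

The resulting vectors are as close as we like to the $\rho_\alpha f_\alpha$. Property $(*)$ is open, so it persists. It implies that the cones form a simplicial fan, whose support is $\overline{\Lambda(m)}$ by the last paragraph of the proof of Lemma \ref{lem:fan}. Finally, divide all widths by $\epsilon$.
\end{proof}

\begin{rem}
For these templates the inverse of the strip map is given by a linear program. Write $u\in\overline{\Lambda(m)}$ as $\sum x_\alpha f(\alpha)$ with $x_\alpha\ge0$, allowing the arcs to cross. Then $\sum x_\alpha\le\xi_\sigma(u)$, with equality exactly when the support lies in $\sigma$. So the decomposition along disjoint arcs is the unique one that maximises $\sum x_\alpha$.
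\end{rem}

When a spike is left undecorated, its spike arc and the infinite arcs ending at it are removed from the arc complex \cite{pa2,gp}.

\begin{cor}\label{cor:partial}
For a polygon in which any subset of the spikes is decorated, there is a strip template for which the cones over the images of the simplices form the normal fan of a simple polyhedron. If no spike is decorated, this polyhedron is an associahedron in the unpunctured case and a cyclohedron in the punctured case.
\end{cor}

\begin{proof}
Decorate the remaining spikes, let $\tau$ be the set of their spike arcs, and take $\theta=1$. For the spike arc $\alpha$ at $v$, the deformation $f_\alpha$ only changes the horoball at $v$, because $p_{v\pm1}$ has a simple zero at $z_v$. So the tangent space of the original polygon is the quotient of $\T$ by the span of $\{f_\alpha\}_{\alpha\in\tau}$. Its arc complex is the link of $\tau$. The face of $\PP$ on which $\tau$ is tight is the required polyhedron. With no decorations, the arc complex is the sphere dual to the associahedron or to the cyclohedron (see \cite{pa2}).
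\end{proof}

\section{Non-convexity of the strip map of larger surfaces}\label{sec:no}

\begin{thm}\label{thm:no}
Let $S$ be a surface without punctures with $\chi(S)\le-5$, and let $m$ be any metric. Take a strip template, which may be extended if $S$ is compact, satisfying (a) or (b) of Lemma \ref{lem:heavy}. Then $f$ is not convex.
\end{thm}

\paragraph{Idea of the proof.}
We find an arc $\alpha$ and four disjoint arcs whose strips together lengthen every curve at least five times as much as the strip along $\alpha$ does. Two of them, $\beta$ and $\beta'$, form a long triangle with base $\alpha$ and are very wide near the base. A curve that enters through $\alpha$ and leaves early crosses one of them where it is wide. The other two arcs, $\kappa$ and $\kappa'$, start at the apex and run along the outside of the triangle. They catch the curves that leave late. Since we do not control the waists, we obtain $\beta,\beta'$ from the pigeonhole principle, and we give each of $\kappa,\kappa'$ two parallel ends.

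\subsection{Two lemmas in the universal cover}

By a \emph{line} we mean a boundary geodesic of the universal cover $\wt S\subset\HP$. Its \emph{gap} is the open interval of the unit circle behind it. The endpoints of lifts of elements of $\mathcal H$ lie in no gap. The complete geodesic of a lifted finite arc ends in the gaps of the two lines that it joins.

Consider four distinct lines $L,L',J',J$ in this cyclic order. The complement of their gaps consists of four disjoint closed intervals, possibly reduced to points. We name them so that the circle reads
\begin{equation}\label{eq:order}
L,\ X,\ L',\ Y',\ J',\ Z,\ J,\ Y .
\end{equation}

\begin{lem}\label{lem:trap}
Let $\wt\alpha$ be a lifted arc from $L$ to $L'$. There is a constant $a_*$, depending only on $\wt\alpha$ and the four lines, with the following property. Let $M$ be a line with gap in $Z$. Suppose that we have oriented lifted arcs
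\begin{itemize}
\item $\wt\beta$ from $L$ to $M$, and $\wt\beta'$ from $L'$ to $M$;
\item $\wt\kappa$ from $M$ to a line with gap in $Y$, and $\wt\kappa'$ from $M$ to a line with gap in $Y'$,
\end{itemize}
all of amplitude at least $a_*$. Then
\[u=f(\beta)+f(\beta')+f(\kappa)+f(\kappa')-5f(\alpha)\]
satisfies $\dl_\gamma(u)\ge0$ for all $\gamma\in\mathcal H$.
\end{lem}

\begin{proof}
Let $d>0$ be the least Euclidean distance between two of $X,Y,Z,Y'$. A lift $\wt\gamma$ that crosses $\wt\alpha$ has endpoints $x\in X$ and $y\in Y\cup Z\cup Y'$. By Lemma \ref{lem:E}, $E(\wt\alpha,\wt\gamma)$ is at most a constant $C$ depending only on $\wt\alpha$ and $d$. There are four cases.
\begin{itemize}
\item If $y\in Y$, then $\wt\gamma$ crosses $\wt\beta$, whose forward endpoint $\zeta$ is in $Z$.
\item If $y\in Y'$, then $\wt\gamma$ crosses $\wt\beta'$, whose forward endpoint $\zeta$ is in $Z$.
\item If $y\in Z$ lies between $M$ and $J$, then $\wt\gamma$ crosses $\wt\kappa$, whose forward endpoint $\zeta$ is in $Y$.
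\item If $y\in Z$ lies between $J'$ and $M$, then $\wt\gamma$ crosses $\wt\kappa'$, whose forward endpoint $\zeta$ is in $Y'$.
\end{itemize}
In each case $|\zeta-x|\ge d$ and $|\zeta-y|\ge d$. By Lemma \ref{lem:E}, the crossing contributes at least $a_*d^2/2$. Take $a_*=10C/d^2$ and sum over the lifts of $\gamma$, using \eqref{eq:lifts}.
\end{proof}

The next lemma turns large weights into large amplitudes.

\begin{lem}\label{lem:confine}
Let $L$ be a line, $I$ a closed interval disjoint from the closure of its gap, and $\alpha$ a finite arc with a lift ending on $L$. Consider the oriented lifts, going from $L$ to a line with gap in $I$, of the finite arcs disjoint from $\alpha$. Their amplitudes are at least a fixed positive multiple of the weights of their initial ends.
\end{lem}

\begin{proof}
By \eqref{eq:amp} it suffices to confine their initial points to a compact part of $L$. If $L$ joins two spikes, these points lie between the two spike arcs. Otherwise $L$ covers a closed geodesic, and the far ends of the lifts of $\alpha$ starting on $L$ accumulate at both endpoints of $L$. So $I$ lies between two of these lifts. The arcs under consideration are disjoint from them, and therefore start between them.
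\end{proof}

\subsection{The long triangle}

Let $\overline S$ be the compact surface obtained by adding the spikes to $S$, and let $b$ be one of its boundary circles. Cut $\overline S$ along a maximal family of disjoint simple closed curves with connected complement. The result is a planar surface with $2-\chi(S)\ge7$ boundary circles. After merging some holes, we obtain a disk with six holes $\Sigma\subset\overline S$ whose outer boundary is $b$. No component of $\overline S\smallsetminus\Sigma$ is a disk, so $\pi_1\Sigma$ injects in $\pi_1S$.

We shall use twice a standard fact. Suppose that a simple closed curve in $\Sigma$ encloses between two and four holes, and that an arc with ends on $b$ separates two of these holes. Then the images of the arc under the powers of the Dehn twist about the curve are pairwise non-isotopic.

Draw $b$ as a round circle and mark points $P_0,\dots,P_4$ on it in this order. If $b$ has spikes, take the segment from $P_0$ to $P_4$ inside one edge. Let $\alpha_{pq}$ be the straight segment $P_pP_q$. Place the six holes as follows.
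\begin{itemize}
\item For $1\le r\le4$, the hole $H_r$ lies between $\alpha_{r-1,r}$ and $b$.
\item The holes $A$ and $B$ are small and close together, on the side of $\alpha_{04}$ away from $P_1,P_2,P_3$. The hole $B$ lies outside the convex hull of $A$ and the $P_p$.
\end{itemize}
Let $\beta_{pq}$ go straight from $P_p$ to $A$, turn around $A$, and return straight to $P_q$, so that it encloses exactly $A,H_{p+1},\dots,H_q$. We use the \emph{nine} arcs with
\[0\le p<q\le4,\qquad(p,q)\neq(0,4).\]
Let $\psi$ be the Dehn twist about a small circle around $A$ and $B$. It fixes $b$ and all the $\alpha_{pq}$.

For $k\ge1$, declare one end of each arc $\psi^k(\beta_{pq})$ \emph{heavy} and the other \emph{light}, so that the heavy end has the larger or equal weight. By Lemma \ref{lem:heavy}, the weights of the heavy ends tend to infinity with $k$.

Label each of the nine arcs by its light end: either ``first end, at $P_p$'' with $0\le p\le3$, or ``second end, at $P_q$'' with $1\le q\le4$. There are only \emph{eight} labels, so two arcs have the same label. We restrict to an infinite set of $k$ for which the two index pairs and the label are constant. Call the two arcs $\beta_k$ and $\beta_k'$, and let $\alpha$ be the segment joining the positions of their heavy ends.

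The arcs $\beta_k,\beta_k'$ are nested, hence disjoint. With $\alpha$ and three short segments of $b$, they bound a disk, which we call the triangle. Let $R_k$ be the part of $\Sigma$ on the side of $\beta_k$ away from the triangle, and define $R'_k$ likewise. These two regions are disjoint. One of them contains $A$ and at least one $H_r$, because $p<q$. The other contains $B$ and at least one $H_r$, because $(p,q)\ne(0,4)$. Each has between two and four holes.

Choose $H_r\subset R_k$, and let $\delta$ be the arc $\alpha_{r-1,r}$ pushed slightly towards $H_r$. It does not depend on $k$, and it cuts $R_k$ into two pieces that both contain a hole. Choose $\delta'\subset R_k'$ in the same way.

\subsection{The two barriers}

Fix a lift $\wt\alpha$ and lift the triangle along it. This gives lifts $\wt\beta_k$ from a line $L$ to a line $M_k$, and $\wt\beta'_k$ from a line $L'$ to $M_k$. The heavy ends are on $L$ and $L'$, which do not depend on $k$.

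The outer boundary of $R_k$ consists of $\beta_k$ and a segment $s$ of $b$. Let $\wt R_k$ be the lift of $R_k$ adjacent to $\wt\beta_k$, and let $\Gamma$ be the component of $\partial\wt R_k$ containing $\wt\beta_k$. Along $\Gamma$, lifts of $\beta_k$ alternate with lifts $s_h$ ($h\in\Z$) of $s$. We number them so that $s_0$ contains the light end of $\wt\beta_k$ and $s_1$ its heavy end. We need two facts.
\begin{itemize}
\item[(i)] No lift of $\delta$ joins a component of $\partial\wt R_k$ to itself, and no two lifts join the same two components. Otherwise they would cut off a compact disk containing a whole lift of a piece of $R_k\smallsetminus\delta$. But these pieces contain holes, so their lifts are not compact.
\item[(ii)] A line meets at most one component of $\partial\wt R_k$. Indeed, two lifts of $s$ on the same lift of $b$ are separated by a lift of $\beta_k$, so at most one of them lies in $\wt R_k$.
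\end{itemize}

Let $\wt\delta$ be a lift of $\delta$ starting on $s_1$, and let $J$ be the line on which it ends. As $\psi$ fixes $b$, $\alpha$ and $\delta$, we can take $\wt\delta$ and $J$ independent of $k$. By (i) and (ii), $J$ differs from $L$ and $M_k$. Define $J'$ in the same way from $\delta'$. The lines $L,L',J',M_k,J$ are then in this cyclic order. In the notation \eqref{eq:order}, the intervals $X,Y,Z,Y'$ do not depend on $k$, and the gap of $M_k$ lies in $Z$.

\begin{lem}\label{lem:barrier}
Fix $k$. There are finite arcs in $R_k$ with oriented lifts of arbitrarily large amplitude that go from $M_k$ to a line with gap in $Y$. The same holds for $R_k'$ and $Y'$.
\end{lem}

\begin{proof}
For $h\ge1$, drag both ends of $\delta$ around the outer boundary of $R_k$, to obtain the following arc $\kappa_h$. It consists of two parallel strands joined by $\delta$. The strands start on $s$ next to the light end of $\beta_k$, follow $\beta_k$ to its heavy end, and make $h$ more full turns along the outer boundary of $R_k$ before reaching $\delta$.

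The $\kappa_h$ differ by powers of the Dehn twist about the curve enclosing the holes of $R_k$. They are therefore pairwise distinct. By Lemma \ref{lem:heavy}, the larger weight of $\kappa_h$ tends to infinity.

Each of the two ends of $\kappa_h$ has a lift in $s_0\cap M_k$. Let $\wt\kappa_h$ be the oriented lift that starts there with the end of larger weight. It follows $\Gamma$ up to $s_{h+1}$, then follows a lift of $\delta$ to a component $\Gamma'$ of $\partial\wt R_k$, and then follows $\Gamma'$ until it ends.

By (i), $\Gamma'$ contains no end of $\wt\delta$. So it lies on the same side of $\wt\delta$ as $s_{h+1}$, which is the side not containing $\wt\beta_k$. By (ii), $\Gamma'$ meets neither $L$ nor $J$. Hence $\wt\kappa_h$ ends on a line with gap in $Y$.

Finally, apply Lemma \ref{lem:confine} to the line $M_k$, the interval $Y$ and the arc $\beta_k$. It shows that the amplitude of $\wt\kappa_h$ tends to infinity with $h$.
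\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $a_*$ be given by Lemma \ref{lem:trap}; it does not depend on $k$. Apply Lemma \ref{lem:confine} to the line $L$ or $L'$, the interval $Z$ and the arc $\alpha$. It shows that the amplitudes of $\wt\beta_k$ and $\wt\beta_k'$ tend to infinity. Fix $k$ such that both exceed $a_*$. Then take $\kappa\subset R_k$ and $\kappa'\subset R_k'$ from Lemma \ref{lem:barrier}, with amplitudes at least $a_*$. By Lemma \ref{lem:trap}, the vector
\[u=f(\beta_k)+f(\beta_k')+f(\kappa)+f(\kappa')-5f(\alpha)\]
shortens no element of $\mathcal H$. So $u+\epsilon u_0\in\Lambda(m)$ for all $u_0\in\Lambda(m)$ and $\epsilon>0$.

The four arcs $\beta_k,\beta'_k,\kappa,\kappa'$ are disjoint, so they belong to a triangulation $\sigma$. Suppose that $f$ is convex, and let $\xi_\sigma$ be as in Definition \ref{def:convex}. By Theorem \ref{thm:param}, every element of $\Lambda(m)$ is a positive combination of strip deformations. Thus $\xi_\sigma$ is positive on $\Lambda(m)$, and $\xi_\sigma(u)\ge0$. On the other hand,
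\[\xi_\sigma(u)=4-5\,\xi_\sigma(f(\alpha))\le-1 .\]
This contradiction proves the theorem.
\end{proof}

\end{document}
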